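\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\def\f{\frac}
\def\eq{\equiv}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\ve{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A supercongruence for sums of Ap\'ery numbers]{An elementary proof of a supercongruence\\ for sums of Ap\'ery numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_k$ be the Ap\'ery numbers and let $p$ be an odd prime. C. Wang and Z.-W. Sun proved that $\sum_{k=0}^{p-1}A_k$ is congruent modulo $p^2$ to $4x^2-2p$ when $p=x^2+2y^2$, and to $0$ when $p\equiv5,7\pmod 8$. We give a short, self-contained proof that involves only finite sums and products. It uses no gamma function, no modular form and no previously known supercongruence.
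\end{abstract}
\maketitle

\section{Introduction}

For $k\in\N=\{0,1,2,\ldots\}$, the $k$th Ap\'ery number is
$$
A_k:=\sum_{j=0}^k\binom kj^2\binom{k+j}j^2=\sum_{j=0}^k\binom{2j}j^2\binom{k+j}{2j}^2.
$$
These integers come from Ap\'ery's work \cite{Ap} on $\zeta(3)$. Z.-W. Sun \cite{Su1} conjectured the following evaluation of their partial sums and established it modulo $p$. The conjecture was settled by Wang and Sun \cite[Theorem 1.1]{WS} in 2019.

\begin{theorem}\label{main}
Let $p$ be an odd prime. Then
$$
\sum_{k=0}^{p-1}A_k\eq\begin{cases}4x^2-2p\pmod{p^2}&\text{if $p=x^2+2y^2$ with $x,y\in\Z$},\\ 0\pmod{p^2}&\text{if $p\eq5,7\pmod 8$}.\end{cases}
$$
\end{theorem}

\begin{remark}
For primes $p=x^2+2y^2>3$, Beukers \cite{Be} has determined the sum modulo $p^3$ by means of modular forms. His result does not cover $p\eq5,7\pmod8$. We do not treat the modulus $p^3$ here.
\end{remark}

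The proof in \cite{WS} starts by expanding the left-hand side as a triple sum, which three binomial identities reduce to a single sum. Whipple's ${}_3F_2$ formula evaluates this in terms of the gamma function. The answer is then converted into values of the $p$-adic gamma function, one residue class modulo $8$ at a time. Finally, $\pm\Gamma_p(1/8)^2\Gamma_p(3/8)^2$ is identified with $4x^2-2p$ by quoting supercongruences for another series, due to Mortenson \cite{Mo}, Sun \cite{Su2}, and Pan, Tauraso and Wang \cite{PTW}. Thus the quadratic form enters that proof only through the quoted theorems.

Our purpose is to prove Theorem \ref{main} from scratch. The first step is a product formula valid for all odd primes. It comes from the symmetry $k\mapsto p-1-k$ and one telescoping sum.

\begin{theorem}\label{product}
Let $p=2n+1$ be a prime. Then
\begin{equation}\label{prod}
\sum_{k=0}^{p-1}A_k\eq p\cdot\f{\prod_{k=1}^{n}(8k-1-2p)}{\prod_{k=0}^{n}(8k+3-2p)}\pmod{p^2}.
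\end{equation}
\end{theorem}

\begin{remark}
From \cite{WS} we keep the idea of changing the single sum modulo $p^2$ into a terminating case of Whipple's series. The right-hand side of \eqref{prod} equals the quotient of gamma values found there.
\end{remark}

When $p\eq5,7\pmod8$, the numerator in \eqref{prod} contains the factor $\pm p$, and this settles the matter. When $p\eq1,3\pmod 8$, we write down one character sum $J\in\Z[\sqrt{-2}]$ of norm $p$ that serves both classes. The binomial theorem gives $J$ modulo $p^2$, and a direct comparison shows that $J^2$ is congruent to the right-hand side of \eqref{prod}. This takes the place of both gamma functions and of the three quoted theorems. The only facts we need from algebraic number theory are that $\Z[\sqrt{-2}]$ has unique factorization, and that a prime $p\nmid m$ is unramified in the $m$th cyclotomic field.

Section 2 contains the proof of Theorem \ref{product}, and Section 3 that of Theorem \ref{main}. Throughout, $p$ is an odd prime and $n=(p-1)/2$.

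\section{Proof of Theorem \ref{product}}

We use two lemmas. For $p>3$, the first is due to Guo and Zeng \cite[Theorem 1.3]{GZ}, who derived it from the Pfaff--Saalsch\"utz identity and a partial fraction expansion. A symmetry argument is enough.

\begin{lemma}\label{single}
We have
$$
\sum_{k=0}^{p-1}A_k\eq\sum_{j=0}^n\binom{2j}j^2\binom{p+2j}{4j+1}\pmod{p^2}.
$$
\end{lemma}

\begin{proof}
Since $p\mid\binom{2j}j$ for $n<j<p$, only the terms of $A_k$ with $j\le n$ matter. Fix such a $j$. The polynomial $g(X)=\binom{X+j}{2j}$ has $p$-integral coefficients and satisfies $g(-1-X)=g(X)$. Hence $(g(k)-g(p-1-k))^2\eq0\pmod{p^2}$. Summing over $k$ and dividing by $2$, we get
$$
\sum_{k=0}^{p-1}g(k)^2\eq\sum_{k=0}^{p-1}g(k)g(p-1-k)=\binom{p+2j}{4j+1}\pmod{p^2}.
$$
The equality follows by taking the coefficient of $t^{p-1}$ in the square of $\sum_{k\ge0}g(k)t^k=t^j/(1-t)^{2j+1}$. Now multiply by $\binom{2j}j^2$ and sum over $j$.
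\end{proof}

For $m\in\N$ and $z\in\Q\setminus\Z$, put
$$
F_m(z):=\sum_{j=0}^m\binom{m+j}{2j}w_j(z),\qquad\text{where}\quad w_j(z):=\prod_{l=1}^j\f{(2l-1)^2}{z^2-l^2}.
$$
This is the series ${}_3F_2(-m,m+1,\f12;1+z,1-z;1)$, so the next lemma is a case of Whipple's formula \cite[Theorem 3.5.5]{AAR}. We include a direct proof.

\begin{lemma}\label{closed}
For $m\in\N$ and $z\in\Q\setminus\Z$,
$$
F_m(z)=z\cdot\f{\prod_{k=1}^m(z-m+2k-1)}{\prod_{k=0}^m(z-m+2k)}.
$$
\end{lemma}

\begin{proof}
As $F_0=1$ and $F_1=z^2/(z^2-1)$, it suffices to show that
\begin{equation}\label{rec}
(z^2-(m+1)^2)F_{m+1}-(z^2-m^2)F_{m-1}=0\qquad(m\ge1).
\end{equation}
Let $D_j=\binom{m+1+j}{2j}-\binom{m-1+j}{2j}$. Then
$$
((m+1)^2-j^2)\binom{m+1+j}{2j}-(m^2-j^2)\binom{m-1+j}{2j}=(2j+1)^2D_{j+1},
$$
both sides being equal to $(2m+1)(2j+1)\binom{m+j}{2j}$. So the left-hand side of \eqref{rec} is
$$
\sum_{j\ge0}\left((z^2-j^2)w_jD_j-(2j+1)^2w_jD_{j+1}\right).
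$$
This finite sum telescopes to $z^2D_0=0$, because $(2j+1)^2w_j=(z^2-(j+1)^2)w_{j+1}$.
\end{proof}

\medskip
\noindent{\it Proof of Theorem \ref{product}}. Let $0\le j\le n$. Since $4j+1<2p$, the number $p/(4j+1)!$ is $p$-integral. Using $p^2-(2l-1)^2=4(n+l)(n+1-l)$, we find
\begin{align*}
\binom{p+2j}{4j+1}&=\f p{(4j+1)!}\prod_{l=1}^j(p^2-(2l-1)^2)(p^2-4l^2)\\
&\eq p\binom{n+j}{2j}\f{(-16)^j\,j!^2\,(2j)!}{(4j+1)!}\pmod{p^2}.
\end{align*}
Moreover,
$$
\binom{2j}j^2j!^2=4^j\prod_{l=1}^j(2l-1)^2\qquad\text{and}\qquad\f{(4j+1)!}{(2j)!}=4^j\prod_{l=1}^j(16l^2-1).
$$
Thus the $j$th term in Lemma \ref{single} is congruent to $p\binom{n+j}{2j}w_j(1/4)$, and
\begin{equation}\label{SF}
\sum_{k=0}^{p-1}A_k\eq pF_n(1/4)\pmod{p^2}.
\end{equation}
By Lemma \ref{closed}, this is \eqref{prod}.\qed

\section{Proof of Theorem \ref{main}}

In the two lemmas of this section we assume that $p\eq1,3\pmod8$. Set
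$$
\ve:=(-1)^n,\qquad N:=p-\ve,\qquad r:=\lfloor p/8\rfloor,\qquad s:=n-r.
$$
In both residue classes $s-r=N/4$. Let $\theta=\pi/N$, $\xi=e^{i\theta}$ and $\zeta=\xi^{s-r}=e^{\pi i/4}$.

Congruences are taken in the localization $R$ of $\Z[\xi]$ at a prime ideal above $p$. As $p\nmid 2N$, the maximal ideal of $R$ is $pR$, and the $2N$th roots of unity are distinct modulo $p$. In particular, for $k\in\Z$ each of $\cos k\theta$ and $\sin k\theta$ is zero or a unit. From $\xi^p=-\xi^\ve$ and $i^p=\ve i$ we get
\begin{equation}\label{frob}
(\cos k\theta)^p\eq(-1)^k\cos k\theta,\qquad(\sin k\theta)^p\eq(-1)^k\sin k\theta\pmod p.
\end{equation}

For $a\in R$ with $a^p\eq\pm a\pmod p$, let $\chi(a)$ be the element of $\{0,\pm1,\pm i\}$ that is congruent to $a^n$ modulo $p$. Then $\chi$ is multiplicative and extends the Legendre symbol. By \eqref{frob},
\begin{equation}\label{square}
\chi(2\cos k\theta)^2=(-1)^k\qquad\text{whenever }\cos k\theta\ne0.
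\end{equation}
The function $f(k):=\chi(2\cos k\theta)\zeta^k$ has period $N$, since $\chi(-1)\zeta^N=(-1)^{n+s-r}=1$. Also $f(N/2)=0$. Define
$$
J:=\sum_{k=0}^{N-1}f(k)=\sum_{|k|<N/2}f(k).
$$

\begin{remark}
In essence, $J$ is an octic Jacobi sum if $p\eq1\pmod 8$ and an octic Eisenstein sum if $p\eq3\pmod8$. In those forms Lemma \ref{norm} is classical, and so is Lemma \ref{Jmod} modulo $p$; see \cite{BE,BEW} and the work of Brewer \cite{Br} and Whiteman \cite{Wh}. The proof of Lemma \ref{norm} adapts the usual computation of the absolute value of a Gauss sum. The analogue of Lemma \ref{Jmod} for $p=x^2+y^2$ is the congruence of Chowla, Dwork and Evans \cite{CDE}, of which Pan \cite{Pan} gave an elementary proof.
\end{remark}

\begin{lemma}\label{norm}
We have $J\in\Z[\sqrt{-2}]$ and $J\bar J=p$.
\end{lemma}

\begin{proof}
Pairing $k$ with $-k$ gives
$$
J=\chi(2)+\sum_{0<k<N/2}\chi(2\cos k\theta)\cdot2\cos\f{k\pi}4.
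$$
By \eqref{square}, the terms with $k$ even are integers and those with $k$ odd are $\pm\sqrt{-2}$. This proves the first assertion. Next,
$$
J\bar J=\sum_{l=0}^{N-1}\sum_{|k|<N/2}\f{f(k+l)}{f(k)}=\sum_{l=0}^{N-1}\zeta^l\sum_{|k|<N/2}\chi(\cos l\theta-\tan k\theta\,\sin l\theta).
$$
The $N-1$ numbers $t=\tan k\theta$ have residues in $\F_p$ by \eqref{frob}. For each of them $1+t^2=(\cos k\theta)^{-2}$ is a unit, and the residues are distinct because $\xi^{2k}=(1+it)/(1-it)$. So they are exactly the $p-1-\ve=N-1$ elements of $\F_p$ whose square is not $-1$.

If $\ve=-1$, these are all the elements of $\F_p$. If $\ve=1$, then $8\mid N$ and $\chi(\xi)=\xi^n=i$, so each of the two missing residues $t\eq\pm i$ would contribute
$$
\sum_{l=0}^{N-1}\zeta^l\chi(\xi^{\mp l})=\sum_{l=0}^{N-1}(\mp i\zeta)^l=0.
$$
In either case, therefore,
$$
J\bar J=\sum_{l=0}^{N-1}\zeta^l\sum_{t=0}^{p-1}\chi(\cos l\theta-t\sin l\theta).
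$$
For $l=0$ the inner sum is $p$. For $0<l<N$ the residue of $\cot l\theta$ lies in $\F_p$, and the inner sum is $\chi(\sin l\theta)\sum_{t=0}^{p-1}\left(\f tp\right)=0$.
\end{proof}

Write $H_m=\sum_{j=1}^m1/j$, and put
$$
h:=H_n-\f14H_r-\f34H_s.
$$

\begin{lemma}\label{Jmod}
We have
$$
J\eq-\ve\binom nr\left(1-\f{ph}2\right)\pmod{p^2}.
$$
\end{lemma}

\begin{proof}
Let $c=2\cos k\theta=\xi^k+\xi^{-k}$. One step of Newton's method improves $\chi(c)\eq c^n\pmod p$ to
\begin{equation}\label{newton}
2\chi(c)\eq3c^n-(-1)^kc^{3n}\pmod{p^2}.
\end{equation}
Indeed, this is trivial for $c=0$. Otherwise $c^n=\chi(c)(1+pa)$ with $a\in R$, and then $(-1)^kc^{3n}\eq\chi(c)(1+3pa)\pmod{p^2}$ by \eqref{square}.

Let $\delta=(1-\ve)/2$, so that $N=2n+2\delta$. Multiply \eqref{newton} by $\zeta^k=\xi^{k(n-2r)}$, write $(-1)^k=\xi^{kN}$, and expand the powers of $c$:
$$
2f(k)\eq3\sum_{j=0}^n\binom nj\xi^{2k(j-r)}-\sum_{j=0}^{3n}\binom{3n}j\xi^{2k(j-r+\delta)}\pmod{p^2}.
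$$
Summation over $k$ modulo $N$ keeps only $j=r$ in the first sum. In the second it keeps only $j=r-\delta$ and $j=r-\delta+N=3n-(s-\delta)$. Hence, with $\binom{3n}{-1}=0$,
\begin{equation}\label{three}
J\eq\f N2\left(3\binom nr-\binom{3n}{r-\delta}-\binom{3n}{s-\delta}\right)\pmod{p^2}.
\end{equation}
Since $3n+1=n+p$, we have $\binom{3n}{r-\delta}=\lambda\binom{n+p}r$ and $\binom{3n}{s-\delta}=\mu\binom{n+p}s$, where
$$
(\lambda,\mu)=\f{(p+s,\,p+r)}{n+p}\quad\text{if }\ve=1,\qquad(\lambda,\mu)=\f{(r,\,s)}{n+p}\quad\text{if }\ve=-1.
$$
In both cases $\lambda\eq3/4$ and $\mu\eq1/4\pmod p$, while $\lambda+\mu=1+\ve p/(n+p)\eq1-2\ve p\pmod{p^2}$. It follows that
\begin{align*}
\binom{3n}{r-\delta}+\binom{3n}{s-\delta}&=\binom nr\Bigg(\lambda\prod_{j=s+1}^n\left(1+\f pj\right)+\mu\prod_{j=r+1}^n\left(1+\f pj\right)\Bigg)\\
&\eq\binom nr(1-2\ve p+ph)\pmod{p^2}.
\end{align*}
Inserting this and $N=-\ve(1-\ve p)$ in \eqref{three} proves the lemma.
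\end{proof}

\medskip
\noindent{\it Proof of Theorem \ref{main}}. We distinguish two cases.

\medskip
\noindent{\it Case 1}. $p\eq5,7\pmod8$.

Each factor $8k+3-2p$ in the denominator of \eqref{prod} is odd and less than $2p$ in absolute value. It is not $\pm p$, for that would force $p\eq1,3\pmod 8$. So the denominator is prime to $p$. If $p\eq5\pmod8$, the numerator has the factor $p$ at $k=(3p+1)/8$. If $p\eq7\pmod8$, it has the factor $-p$ at $k=(p+1)/8$. Thus the right-hand side of \eqref{prod} vanishes modulo $p^2$.

\medskip
\noindent{\it Case 2}. $p=x^2+2y^2$, and hence $p\eq1,3\pmod8$.

The function $F_n$ is even, so we may compute $F_n(1/4)$ from Lemma \ref{closed} with $z=-\ve/4=s-r-p/4$. Putting $l=k-r$ there, we obtain
$$
pF_n(1/4)=-\f{\ve p}8\cdot\f{\prod_{l=1-r}^s\left(l-\f12-\f p8\right)}{\prod_{l=-r}^s\left(l-\f p8\right)}.
$$
The factor with $l=0$ in the denominator cancels $-p/8$. In the numerator, write $l-\f12-\f p8$ as $(n+l)-\f{5p}8$ for $l\le0$, and as $-\big((n+1-l)-\f{3p}8\big)$ for $l\ge1$. The signs combine to $\ve(-1)^{r+s}=1$, so
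\begin{align*}
pF_n(1/4)&=\f{\prod_{j=s+1}^n\left(j-\f{5p}8\right)\prod_{j=r+1}^n\left(j-\f{3p}8\right)}{\prod_{j=1}^r\left(j+\f p8\right)\prod_{j=1}^s\left(j-\f p8\right)}\\
&\eq\binom nr^2\left(1-\f p8\big(5(H_n-H_s)+3(H_n-H_r)+H_r-H_s\big)\right)\\
&=\binom nr^2(1-ph)\eq J^2\pmod{p^2},
\end{align*}
the last step by Lemma \ref{Jmod}.

By Lemma \ref{norm} and unique factorization in $\Z[\sqrt{-2}]$, we have $J=\pm x\pm y\sqrt{-2}$. Lemma \ref{Jmod} shows that $J$ is a unit of $R$, so $\bar J=p/J\eq0\pmod p$. Together with \eqref{SF}, this yields
$$
\sum_{k=0}^{p-1}A_k\eq J^2\eq J^2+\bar J^2=(J+\bar J)^2-2J\bar J=4x^2-2p\pmod{p^2}.
$$
Both ends are integers and $p^2R\cap\Z=p^2\Z$, so the congruence holds in $\Z$.\qed

\end{document}
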